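\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Baker's theorem in every dimension]{Fixed points of composite maps and Baker's finiteness theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\PP^k$ of degree $d\ge2$. It can happen that $f$ has no periodic orbit of a given period $n$. For $k=1$, Baker proved in 1964 that this is possible for only four pairs $(n,d)$. For $k\ge2$, the work of Briend--Duval and de Th\'elin--Dinh--Kaufmann gives orbits of all periods beyond a bound that depends on $f$. We prove that in every dimension only finitely many pairs $(n,d)$ are exceptional. In particular, an endomorphism of large degree has orbits of every period. The result comes from a theorem on composite maps: if $f$ and $g$ are arbitrary endomorphisms of degrees $d$ and $e$, then the multiple fixed points of $f\circ g$, counted with multiplicity, make up a proportion $O_k(\min(d,e)^{-1/(k+2)})$ of all its fixed points. Both estimates hold for polarized endomorphisms of any projective manifold.
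\end{abstract}
\maketitle

\section{Introduction and main results}

Let $X$ be a connected complex projective manifold of dimension $k$ with an ample line bundle $L$. A holomorphic map $f:X\to X$ is \emph{polarized of degree $d$} if $f^*L\equiv dL$, where $d\ge2$ is an integer and $\equiv$ is numerical equivalence. Such a map is finite, of topological degree $d^k$, and has finitely many fixed points. For $X=\PP^k$ these are the endomorphisms of algebraic degree $d$. The \emph{index} $\mu_f(x)$ of a fixed point $x$ is the multiplicity of $x$ as a zero of $f-\mathrm{id}$ in local coordinates, and $x$ is \emph{simple} if $\mu_f(x)=1$. We call
\[
\Ex(f):=\sum_{f(x)=x}\bigl(\mu_f(x)-1\bigr)
\]
the \emph{excess} of $f$. By a period we always mean the exact period, and $\Pi_n(f)$ denotes the number of distinct points of period $n$.

On $\PP^k$ the iterate $f^n$ has $1+d^n+\dots+d^{kn}$ fixed points, counted with their indices. This does not force $\Pi_n(f)>0$, because orbits of period $n$ may be hidden at points of smaller period and appear only after a perturbation; see Zhang \cite{Zh}. In dimension one, the cases in which all of them can be hidden are known.

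\begin{theorem}[Baker \cite{Ba}]\label{TB}
If a rational map of $\PP^1$ of degree $d\ge2$ has no point of period $n$, then $(n,d)$ is one of $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$.
\end{theorem}

In higher dimensions, the Shub--Sullivan theorem \cite{SS} shows that a given endomorphism of $\PP^k$ has points of all large prime periods; see Fagella--Llibre \cite{FL} and Hutz \cite{Hu}. The equidistribution theorem of Briend--Duval \cite{BD} gives $\Pi_n(f)\sim d^{kn}$ as $n\to\infty$. The strongest result known to us is that of de Th\'elin--Dinh--Kaufmann \cite{DDK}, which implies $\Pi_n(f)=d^{kn}(1+O(\xi^n))$, where both $\xi<1$ and the implied constant depend on $f$. These theorems say nothing about a period prescribed in advance, such as $n=2$.

Call a pair of integers $n,d\ge2$ \emph{exceptional} for $(X,L)$ if some polarized endomorphism of degree $d$ has no point of period $n$. Theorem \ref{TB} leads to the following question.

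\begin{problem}
Let $k\ge2$. Are there only finitely many exceptional pairs for $\PP^k$? In particular, does every endomorphism of sufficiently large degree have points of every period?
\end{problem}

The answer is affirmative. From now on $k\ge2$.

\begin{theorem}\label{T1}
There is a constant $C=C(X,L)$ such that, for every polarized endomorphism $f$ of any degree $d\ge2$ and every $n\ge2$,
\begin{equation}\label{E1}
\left|\frac{\Pi_n(f)}{d^{kn}}-1\right|\le C\,d^{-\lfloor n/2\rfloor/(k+2)}.
\end{equation}
Consequently $(X,L)$ has only finitely many exceptional pairs. In particular, there is $d_0(k)$ such that every endomorphism of $\PP^k$ of degree at least $d_0(k)$ has points of every period.
\end{theorem}

The only property of $f^n$ that we use is that it factors into two maps of large degree. Our main result is the following theorem, in which the two factors are unrelated.

\begin{theorem}\label{T2}
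There is a constant $C=C(X,L)$ such that, for all polarized endomorphisms $f$ and $g$ of degrees $d$ and $e$,
\begin{equation}\label{E2}
\Ex(f\circ g)\le C\,\frac{(de)^k}{\min(d,e)^{1/(k+2)}}.
\end{equation}
Hence $f\circ g$ has $(de)^k\bigl(1+O(\min(d,e)^{-1/(k+2)})\bigr)$ simple fixed points, with an implied constant depending only on $(X,L)$.
\end{theorem}

\begin{remark}
The factorization is essential. The map $(z_j)\mapsto(z_j+z_j^D)$ extends to $\PP^k$, and its fixed point at the origin has index $D^k$. For transcendental entire functions of one variable, the abundance of fixed points of a composite map was conjectured by Gross and proved by Bergweiler \cite{Ber}. Examples \ref{X1} and \ref{X2} show that exceptional pairs do exist for $\PP^2$, and that the exponent $1/(k+2)$ in \eqref{E2} cannot be raised above $1$. We determine neither the list of exceptional pairs nor the best exponent.
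\end{remark}

\begin{remark}
For $X=\PP^k$ the proof runs as follows. We look for points $y$ with $f(y)\in g^{-1}(y)$, and regard $g^{-1}(y)$ as a set of moving targets. We pass a curve through the targets and apply a height inequality on the resulting family of curves. If all $e^k$ targets are used, the family degenerates too often, and the error swamps the main term when $d$ and $e$ are comparable. We therefore keep only $q$ targets, with $q$ smaller than $e$. Choosing them amounts to working on the $q$-fold fibre product of $g$, where most choices are in general position and degenerations are rare. This step is what allows us to treat small periods.

Several ingredients have precedents. Amerik--Campana \cite{AC} applied Hurwitz's formula to curves through constant targets in order to count totally ramified points. Preimages serve as targets in the one-variable work of Ghioca--Nguyen--Tucker \cite{GNT}. Proposition \ref{P1} is a version of Vojta's height inequality over function fields, which was proved by McQuillan and by Yamanoi \cite{Ya}; see Liu--Zhang--Zhang \cite{LZZ} for a recent proof and further references. We need explicit dependence on the family, and obtain it from the Milnor--Wood inequality \cite{Mi,Wo}. The application of that inequality to sections of surface bundles is due to Morita \cite{Mo}; see also Hamenst\"adt \cite{Ha}, and \cite{ABKP} for a related proof of Szpiro's inequality.
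\end{remark}

\section{Several facts on fixed points and curves}

This section collects three lemmas for later use.

\begin{lemma}\label{L1}
If $F$ is polarized of degree $D$, then $\sum_{F(x)=x}\mu_F(x)=D^k+O(D^{k-1/2})$, where the implied constant depends only on $X$.
\end{lemma}
\begin{proof}
By Serre's theorem \cite{Se}, the eigenvalues of $F^*$ on $H^j(X,\CC)$ have modulus $D^{j/2}$. On $H^{2k}(X,\CC)$ the eigenvalue is $D^k$. Now apply the Lefschetz formula.
\end{proof}

Let $P=(P_1,\dots,P_{k-1})$ be forms of degree $\delta\ge4$ in $k+1$ variables. Their \emph{discriminant} $\Disc(P)$ is a polynomial in the coefficients. It vanishes exactly when the $P_j$ have a common zero in $\PP^k$ at which the Jacobian matrix has rank less than $k-1$. By \cite{Ben} it is homogeneous of total degree
\begin{equation}\label{E3}
\theta=(k-1)\binom{k+1}{2}\delta^{k-2}(\delta-1)^2\le k^3\delta^k.
\end{equation}
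If $\Disc(P)\ne0$, then $\{P=0\}$ is a smooth connected curve of genus at least two, and its canonical bundle is $\OO(m)$, where
\begin{equation}\label{E4}
m=(k-1)\delta-(k+1)\ge1.
\end{equation}

\begin{lemma}\label{L2}
Let $P$ range over a bounded set. There is $c_0>0$ such that, at every unit vector $w\in\CC^{k+1}$ with $P(w)=0$, the smallest of the $k-1$ singular values of the Jacobian matrix of $P$ is at least $c_0|\Disc(P)|$.
\end{lemma}
\begin{proof}
Let $J$ be this matrix and $\sigma$ its smallest singular value. Choose a unit vector $u$ with $\|u^*J\|=\sigma$ and put $R=uu^*J$. Euler's identity gives $Rw=0$. The system $P(z)-\langle z,w\rangle^{\delta-1}Rz$ therefore vanishes at $w$, and its Jacobian matrix there is $J-R$, which has rank less than $k-1$. This system has discriminant zero and lies at distance $O(\sigma)$ from $P$. The lemma follows because $\Disc$ is Lipschitz on bounded sets.
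\end{proof}

The next lemma is a form of the adjunction formula.

\begin{lemma}\label{L3}
Let $B$ be a smooth projective curve, possibly disconnected, and let $\beta:B\to\mathcal X$ be a generically injective holomorphic map to a projective manifold of dimension $\rho+1$. Let $\mathcal N$ be a vector bundle of rank $\rho$ on $B$, and let $\Phi:\beta^*T_{\mathcal X}\to\mathcal N$ be a homomorphism which fails to be surjective exactly on a finite set $S'$. Suppose that near each $p\in B$, in some frame of $\mathcal N$, the map $\Phi$ is given by the differential of a holomorphic germ $(\mathcal X,\beta(p))\to(\CC^\rho,0)$ which vanishes on $\beta(B)$. Then $\beta$ is injective on $B\setminus S'$, and
\[
\deg K_B+\#S'\le\deg\beta^*K_{\mathcal X}+\deg\mathcal N.
\]
\end{lemma}
\begin{proof}
Let $i_p-1$ be the vanishing order of $d\beta$ at $p$, and let $j_p$ be the least vanishing order of a maximal minor of $\Phi$. Taking degrees in $T_B\to\ker\Phi$ and in $\beta^*T_{\mathcal X}/\ker\Phi\to\mathcal N$, we get
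\[
\deg K_B=\deg\beta^*K_{\mathcal X}+\deg\mathcal N-\sum_p(j_p-i_p+1).
\]
If $p\notin S'$, the germ defines a smooth curve, which coincides with $\beta(B)$ near $\beta(p)$. Since $\beta$ is the normalization of its image, $p$ is the only preimage of $\beta(p)$ and $i_p=1$. So $p$ contributes zero to the sum. If $p\in S'$, each minor is the pull-back of a holomorphic function which vanishes at $\beta(p)$. Hence $j_p\ge i_p$, and $p$ contributes at least one.
\end{proof}

\section{Counting contacts in a family of curves}

Throughout this section $B$ is a smooth connected projective curve of genus $b$, and $S\subset B$ is a finite set.

\subsection{Stable families}

\begin{lemma}\label{L4}
Let $\mathcal C\to B$ be a family of stable pointed curves of genus at least two, with marked sections $a_1,\dots,a_q,s$. If the family is smooth over $B\setminus S$, then
\[
\deg s^*\omega_{\mathcal C/B}\le 2b+\#S.
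\]
\end{lemma}
\begin{proof}
For $t\notin S$ put $F_t=\mathcal C_t\setminus\{a_1(t),\dots,a_q(t)\}$. The universal cover of $F_t$ based at $s(t)$ is a hyperbolic disc with a base point $o_t$. Geodesic rays from $o_t$ identify its circle at infinity with the circle of tangent directions to $F_t$ at $s(t)$.

Locally on $B\setminus S$, trivialize the pointed family by diffeomorphisms. These are quasiconformal. By \cite{AB}, their lifts fixing the base points extend to homeomorphisms of the closed discs which depend continuously on $t$. The boundary values conjugate the deck groups, and depend only on the induced isomorphism of the groups $\pi_1(F_t,s(t))$. Thus the circle bundle of $s^*T_{\mathcal C/B}$ has a flat structure over $B\setminus S$, with holonomy in $\mathrm{Homeo}^+(S^1)$.

Let $\mathbb D_p$ be a small closed disc about $p\in S$. We claim that over $\partial\mathbb D_p$ there is a flat section which extends to a continuous section over $\mathbb D_p$.

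Remove the nodes and the points $a_i(p)$ from $\mathcal C_p$. By stability, every component of what remains has Euler characteristic at most zero. In the component containing $s(p)$, choose a smooth homotopically nontrivial loop $\gamma_p$ based at $s(p)$, with nonzero initial velocity, which meets $s(p)$ only at its ends. The projection to $B$ is a submersion along this loop. So, after shrinking $\mathbb D_p$, the loop extends to a smooth family of loops $\gamma_t$, $t\in\mathbb D_p$, which avoid the $a_i(t)$, have nonzero initial velocity and meet $s(t)$ exactly at their ends. For $t\ne p$, the surface $F_t$ is obtained by gluing the above components along circles. None of them is a disc, so their fundamental groups inject into that of $F_t$. Hence $\gamma_t$ is nontrivial in $\pi_1(F_t,s(t))$, and so has infinite order.

Let $\tilde\gamma_t(u)$, $0\le u<\infty$, be the lift starting at $o_t$ of the loop $\gamma_t$ repeated indefinitely. It never returns to $o_t$. As $u\to\infty$ it converges to the attracting or parabolic fixed point $\xi_t$ of the corresponding deck transformation. In a local trivialization this deck transformation is independent of $t$. Therefore $\xi_t$ is a flat section and the convergence is uniform on $\partial\mathbb D_p$. The direction of the geodesic from $o_t$ to $\tilde\gamma_t(u)$ now gives a homotopy over $\partial\mathbb D_p$ from the direction of $\gamma_t'(0)$ to $\xi_t$. The first of these sections is defined on all of $\mathbb D_p$, and the claim follows.

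We finish with the argument of Milnor and Wood \cite{Mi,Wo}; see \cite{EHN} for surfaces with boundary. Lift the holonomies of standard generators of $\pi_1(B\setminus S)$ to increasing homeomorphisms $\alpha_i,\beta_i$ $(1\le i\le b)$ and $\tau_p$ $(p\in S)$ of $\mathbb R$ which commute with $x\mapsto x+1$. By the claim we can choose each $\tau_p$ with a fixed point. Then $\prod_i[\alpha_i,\beta_i]\prod_p\tau_p$ is translation by an integer. Up to sign, this integer is the obstruction to extending the flat boundary sections over the complement of the discs. By the claim it equals $\pm\deg s^*\omega_{\mathcal C/B}$. For each of these homeomorphisms $\alpha$, the function $\alpha(x)-x$ has oscillation less than $1$. So each commutator moves points by less than $2$, and each $\tau_p$ moves points by less than $1$. This proves the lemma.
\end{proof}

\subsection{Families of complete intersections}

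For distinct holomorphic maps $s,a:B\to\PP^k$, let $\nu_p(s,a)$ be their order of contact at $p$, that is, the least vanishing order of a $2\times2$ minor of their homogeneous coordinates. The numbers $\theta$ and $m$ are those of \eqref{E3} and \eqref{E4}.

\begin{proposition}\label{P1}
Let $M$ be a line bundle on $B$, and let $P_1,\dots,P_{k-1}$ be forms of degree $\delta\ge4$ with coefficients in $H^0(B,M)$. Write $C_t\subset\PP^k$ for their zero set over $t\in B$. Let $a_1,\dots,a_q,s:B\to\PP^k$ be holomorphic maps whose values at each $t$ lie on $C_t$. Suppose that at every point outside $S$ these $q+1$ values are distinct and $\Disc(P)\ne0$. Then
\begin{equation}\label{E5}
m\deg s^*\OO(1)+\sum_{p\in B}\max_i\nu_p(s,a_i)\le 2b+\#S+k\theta\deg M.
\end{equation}
\end{proposition}
\begin{proof}
Under a connected cover of $B$ which is unramified outside $S$, the left side of \eqref{E5} and the numbers $\deg M$ and $2b-2+\#S$ are all multiplied by the degree. So it suffices to prove \eqref{E5} on such a cover. Take one on which the monodromy on $H_1(C_t,\mathbb Z/3)$ is trivial. By stable reduction \cite{DM,Kn}, the family $(C_t;a_1(t),\dots,a_q(t),s(t))$ then extends from $B\setminus S$ to a family $\mathcal C\to B$ of stable pointed curves. Put $\psi=s^*\omega_{\mathcal C/B}$.

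Over $B\setminus S$, the Poincar\'e residue gives an isomorphism
\[
s^*\OO(m)\otimes M^{k-1}\longrightarrow\psi,
\]
which is meromorphic on $B$. Fix $p\in S$, and put $c=\ord_p\Disc(P)$ and $\nu=\max_i\nu_p(s,a_i)$. We claim that this isomorphism has order at least $\nu-kc$ at $p$. The numbers $c$ add up to $\theta\deg M$, and in particular $\deg M\ge0$. So the claim and Lemma \ref{L4} imply \eqref{E5}.

Let $t$ be a coordinate centred at $p$, and trivialize $M$ near $p$. Choose coordinates $(t,z)$, $|z|<1$, on a neighbourhood of $s(p)$ in $\mathcal C$ which is disjoint from the sections $a_i$, in such a way that $s=\{z=0\}$. Let $Q$ be a form of degree $m$ which does not vanish at the point $s(p)\in\PP^k$. Let $\eta$ be the relative $1$-form which corresponds to $Q$ under the residue map, and write $\eta=h(t,z)\,dz$. The function $h$ is meromorphic, and holomorphic for $t\ne0$. We have to show that $\ord_{t=0}h(t,0)\ge\nu-kc$.

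In the rest of the proof, $t\neq0$ is small and implied constants are independent of $t$. By Lemma \ref{L2}, the singular values of the Jacobian matrix of $P$ are $\gtrsim|t|^c$ everywhere on $C_t$. Up to a constant factor, the Fubini--Study norm of $\eta$ is the norm of $Q$ divided by the product of these singular values. Hence
\begin{equation}\label{E6}
|h(t,z)|\lesssim|t|^{-(k-1)c}\,\|\partial_z\|_{FS},
\end{equation}
where $\partial_z$ is viewed as a tangent vector to $C_t\subset\PP^k$. The rational map $\mathcal C\dashrightarrow\PP^k$ is holomorphic near a general point of $\{t=0\}$, so $\|\partial_z\|_{FS}$ is bounded there. It follows that $t^{(k-1)c}h$ has no polar divisor, and is holomorphic. Thus $\ord h(t,0)\ge-(k-1)c$, which proves the claim if $\nu\le c$.

Suppose that $\nu=\nu_p(s,a_i)>c$. Take unitary affine coordinates $(u,v)\in\CC\times\CC^{k-1}$ centred at $s(t)$, with the $u$-axis tangent to $C_t$. The equations of $C_t$ become $Jv+O(|u|^2+|v|^2)=0$ with $\|J^{-1}\|\lesssim|t|^{-c}$. Put $R=\varepsilon|t|^c$, where $\varepsilon>0$ is small and independent of $t$. By the contraction principle, $C_t\cap\{|u|<R,\ |v|<R\}$ is the graph of a holomorphic function on $\{|u|<R\}$. The point $a_i(t)$ is at distance $O(|t|^\nu)$ from $s(t)$. It therefore lies on this graph, and its coordinate $u_i$ satisfies $|u_i|\lesssim|t|^\nu$ and $|u_i|\le R/2$.

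Lift the graph and the disc $\{|z|<1\}\subset C_t$ to the universal cover of the compact curve $C_t$, which is the unit disc. We obtain univalent functions $\phi_1(u)$ and $\phi_2(z)$ with $\phi_1(0)=\phi_2(0)=0$. The function $\phi_2$ omits the value $\phi_1(u_i)$, because the $z$-disc avoids $a_i(t)$. Koebe's one-quarter theorem and growth theorem give
\[
|\phi_2'(0)|\le4|\phi_1(u_i)|\le\frac{4|\phi_1'(0)|\,|u_i|}{(1-|u_i|/R)^2}\le16|\phi_1'(0)|\,|u_i|.
\]
So $\|\partial_z\|_{FS}\lesssim|du/dz|\lesssim|t|^\nu$ at $z=0$. By \eqref{E6}, $\ord h(t,0)\ge\nu-(k-1)c$, and the claim holds in this case too.
\end{proof}

\section{Interpolation on a fibre product}\label{S4}

Replacing $L$ by a power, we assume that it is very ample. Put $\ell=L^k$, fix a finite linear projection $\varphi:X\to\PP^k$ with $\varphi^*\OO(1)=L$, and fix $\kappa>0$ such that $\kappa L\pm K_X$ are nef. Let $f$ and $g$ be polarized of degrees $d$ and $e$, and put $D=de$.

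Let $Z\subset X$ be the scheme defined by $\varphi(f(g(x)))=\varphi(x)$. It contains no curve, since on a curve the two sides have different degrees. It is locally defined by $k$ equations, and the class of the diagonal of $\PP^k\times\PP^k$ shows that
\begin{equation}\label{E7}
\length Z=\ell(1+D+\dots+D^k).
\end{equation}
Let $N$ be the number of distinct points of $Z$. The fixed point scheme of $f\circ g$ is a closed subscheme of $Z$, so
\begin{equation}\label{E8}
\Ex(f\circ g)\le\length Z-N.
\end{equation}
Our aim is to bound $N$ from below. In this section we fix an integer $\delta\ge4$, put
\[
r=\delta-2,\qquad q=\binom{r+k}{k},
\]
and assume that $\ell qr<e$.

\subsection{Forms through $q$ points}

For $a=(a_1,\dots,a_q)\in(\PP^k)^q$, let $\Delta(a)$ be the determinant whose $i$-th row consists of the $q$ monomials of degree $r$ evaluated at $a_i$. Let $\Delta_i(w;a)$ be obtained from $\Delta(a)$ by replacing $a_i$ with $w$. By Cramer's rule, every form $Q$ of degree $r$ satisfies
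\begin{equation}\label{E9}
\Delta(a)Q(w)=\sum_iQ(a_i)\Delta_i(w;a).
\end{equation}
Let $\mathcal S$ be the vector space spanned by the polynomials
\begin{equation}\label{E10}
\Delta_i(w;a)\,(w_\alpha a_{i\beta}-w_\beta a_{i\alpha})\,w_\gamma\,R(a_i),
\end{equation}
where $1\le i\le q$, $0\le\alpha,\beta,\gamma\le k$, and $R$ is a monomial of degree $r-1$. Each $P\in\mathcal S$ is homogeneous of degree $\delta$ in $w$ and of degree $r$ in each $a_j$. It vanishes on each of the loci $\{w=a_j\}$.

\begin{lemma}\label{L5}
Suppose that $\Delta(a)\ne0$ and $s\in\PP^k\setminus\{a_1,\dots,a_q\}$. Then $\{P\in\mathcal S:P(s;a)=0\}$ is a hyperplane in $\mathcal S$. For general elements $P_1,\dots,P_{k-1}$ of this hyperplane, the forms $P_j(\,\cdot\,;a)$ have nonzero discriminant.
\end{lemma}
\begin{proof}
The points $a_i$ are distinct. By \eqref{E9} the forms $\Delta_i(\,\cdot\,;a)$ have no common zero, and $\Delta_i(a_i;a)\ne0$. So the products of the first two factors in \eqref{E10} generate the ideal sheaf of the reduced set $\{a_1,\dots,a_q\}$. This gives the first assertion. Multiplying these products by the linear forms vanishing at $s$, we see that the hyperplane generates the ideal sheaf of $\{a_1,\dots,a_q,s\}$. At these $q+1$ points, $k-1$ general members thus have independent differentials. At their other common zeros they have independent differentials by Bertini's theorem.
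\end{proof}

\subsection{The fibre product}

Let $\mathcal X=X^{q+1}$, with projections $y,x_1,\dots,x_q$, and put
\[
Y=\{g(x_1)=\dots=g(x_q)=y\}\subset\mathcal X,\qquad a_i=\varphi(x_i),\qquad s=\varphi(f(y)).
\]
Each projection $Y\to X$ is finite, and $y$ is \'etale of degree $e^{kq}$ over a dense Zariski open set $X^\circ$. The determinant $\Delta(a)$ is a section of $M=\bigotimes_ia_i^*\OO(r)$. For $P\in\mathcal S$, the expression $P(s;a)$ is a section of $\mathcal L=s^*\OO(\delta)\otimes M$.

Call an irreducible component of $Y$ \emph{good} if it dominates $X$ and $\Delta(a)$ does not vanish identically on it. On a good component, let $I_i$ be the ideal sheaf of the scheme $\{s=a_i\}=x_i^{-1}(Z)$, and let $I$ be the ideal sheaf generated by all the $P(s;a)$. These ideals are nonzero, by Lemma \ref{L5} in the case of $I$, and $I\subset I_i$. Let $W$ be the disjoint union of smooth projective birational models over the good components, chosen so that $I$, $I_i$ and $I_i+(\Delta)$ become invertible. On $W$ we write
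\[
I=\OO(-G),\qquad I_i=\OO(-E_i),\qquad(\Delta)=\OO(-T),\qquad I_i+(\Delta)=\OO(-T_i).
\]
The divisors $x_i^*L$ all have the same nef numerical class $\lambda$, and
\[
y^*L\equiv e\lambda,\qquad s^*\OO(1)\equiv D\lambda,\qquad T\equiv M\equiv qr\lambda,\qquad\mathcal L\equiv(\delta D+qr)\lambda.
\]
Intersection numbers and degrees are summed over the components of $W$. Put $V=\lambda^k$.

\begin{lemma}\label{L6}
$V\ge\ell e^{k(q-1)}(1-\ell qr/e)$.
\end{lemma}
\begin{proof}
Fix a point $y\in X^\circ$ and a nonzero form $Q$ of degree $r$. Let $H\in|rL|$ be the divisor of $Q\circ\varphi$. Choose a line through $\varphi(y)$ which is not contained in the hypersurface $\varphi(g(H))$. Its preimage under the finite map $\varphi\circ g$ meets $H$ in a finite set containing $H\cap g^{-1}(y)$. Hence $\#(H\cap g^{-1}(y))\le rL\cdot(eL)^{k-1}=\ell re^{k-1}$.

Now choose $x_1,\dots,x_q$ successively, independently and uniformly from the $e^k$ points of $g^{-1}(y)$. At step $i$ there is a nonzero form $Q$ of degree $r$ vanishing at $a_1,\dots,a_{i-1}$. The probability that $Q(a_i)=0$ is at most $\ell r/e$. If $Q(a_i)\ne0$, then the $i$-th row of $\Delta$ is not in the span of the earlier rows. So $\Delta(a)\ne0$ with probability at least $1-\ell qr/e$. Thus the degree of $y:W\to X$ is at least $e^{kq}(1-\ell qr/e)$. This degree equals $(e\lambda)^k/\ell$.
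\end{proof}

\subsection{Two intersection numbers}

The space $\mathcal S$ defines a base point free linear system in the class $A=\mathcal L-G$. Put
\[
U=(2\delta D)^{k-1}V.
\]

\begin{proposition}\label{P2}
We have $\lambda\cdot A^{k-1}\le U$, and $E_i\cdot A^{k-1}\ge D^kV-kqrU$ for every $i$.
\end{proposition}
\begin{proof}
The ideal $I_i$ is generated by sections of $s^*\OO(1)\otimes a_i^*\OO(1)$, and $\Delta$ is a section of $M$. Both line bundles are globally generated. Hence the classes
\[
H_i=(D+1)\lambda-E_i,\qquad H_i'=(D+1+qr)\lambda-T_i
\]
are nef. Each of the nef classes $A,H_i,H_i'$ has the form $c\lambda$ minus an effective divisor, with $c\le2\delta D$. Replacing one factor at a time, we obtain
\begin{equation}\label{E11}
\lambda\cdot\Theta\le U\quad\text{for every product $\Theta$ of $k-1$ factors taken from $A,H_i,H_i'$.}
\end{equation}
This contains the first assertion.

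The map $x_i$ sends $E_i$ to a finite set, so $\lambda$ is numerically trivial on every component of $E_i$. The Segre class of the zero-dimensional local complete intersection $Z$ has degree $\length Z$, and $x_i:W\to X$ has degree $V/\ell$. The push-forward formula for Segre classes \cite[Proposition 4.2]{Fu} and \eqref{E7} give
\[
E_i\cdot H_i^{k-1}=(-1)^{k-1}E_i^k=\frac V\ell\length Z\ge D^kV.
\]
Put $E_i'=E_i-T_i$, which is effective. Since $0\le T_i\le T\equiv qr\lambda$, it follows from \eqref{E11} that
\begin{equation}\label{E12}
E_i'\cdot H_i^{k-1}\ge D^kV-qrU.
\end{equation}

We next compare $G$ with $E_i$ at a point of $E_i'$, with maximal ideal $\mathfrak m$. There $I_i\subset\mathfrak m\,\OO(-T_i)$. So $\Delta$ generates $\OO(-T_i)$, and $I_i\subset\mathfrak m\Delta$. Modulo $I_i$, the function $\Delta_i(s;a)$ is a unit multiple of $\Delta$. It is therefore itself a unit multiple of $\Delta$, and \eqref{E10} shows that $\Delta I_i\subset I$ at this point. Let $F_i$ be the part of the effective divisor $G-E_i$ formed by the components which meet $E_i'$. We have proved that $0\le F_i\le T$.

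Let $\Theta$ be a product of $k-2$ factors taken from $A$ and $H_i$. The class $H_i-A$ differs from $G-E_i$ by a multiple of $\lambda$, and $E_i'\equiv H_i'-H_i-qr\lambda$. Hence
\[
E_i'\cdot(H_i-A)\cdot\Theta=E_i'\cdot F_i\cdot\Theta\le H_i'\cdot F_i\cdot\Theta\le H_i'\cdot T\cdot\Theta\le qrU.
\]
Summing over $\Theta=H_i^jA^{k-2-j}$ for $0\le j\le k-2$, we get $E_i'\cdot(H_i^{k-1}-A^{k-1})\le(k-1)qrU$. Together with \eqref{E12} and the inequality $E_i\cdot A^{k-1}\ge E_i'\cdot A^{k-1}$, this proves the second assertion.
\end{proof}

\section{The proofs of Theorems \ref{T2} and \ref{T1}}

In this section $C$ denotes a constant which depends only on $(X,L)$ and may change from line to line.

\subsection{A lower bound for $N$}

\begin{proposition}\label{P3}
With the notation and assumptions of Section \ref{S4},
\begin{equation}\label{E13}
\frac{Ne^{k(q-1)}}{D^kV}\ge1-C\left(\frac1\delta+\frac{\delta^{k-1}}{d}+\frac{\delta^{2k}}{D}\right).
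\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the base curve.} Let $W^\circ\subset W$ be a dense Zariski open set which maps isomorphically onto an open subset of $Y\cap y^{-1}(X^\circ)$ and avoids $T$ and all the $E_i$. By Lemma \ref{L5} it also avoids $G$. Take a general $P=(P_1,\dots,P_{k-1})\in\mathcal S^{k-1}$. By Bertini's theorem, the corresponding members of $|A|$ meet transversally in a smooth curve $B$ of class $A^{k-1}$, and every component of $B$ meets $W^\circ$. We allow $B$ to be disconnected or empty.

We check that the discriminant of the forms $P_j(\,\cdot\,;a)$ has only finitely many zeros on $B$. By Lemma \ref{L5}, the subvariety of $W^\circ\times\mathcal S^{k-1}$ defined by $P_1(s;a)=\dots=P_{k-1}(s;a)=0$ is a vector bundle over $W^\circ$, of total dimension $\dim\mathcal S^{k-1}+1$. By the same lemma, the discriminant does not vanish identically on any fibre of this bundle. Its zero set thus has dimension at most $\dim\mathcal S^{k-1}$, and so is finite over a general $P$.

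Put $h=\lambda\cdot B$, so that $h\le U$ by Proposition \ref{P2}. The class $\lambda$ has positive integral degree on each component of $B$. Hence $B$ has at most $h$ components.

\emph{Step 2: its genus.} The map $\beta:B\to\mathcal X$ is generically injective, and its image satisfies the equations $g(x_i)=y$ and $P_j(s;a)=0$. The differentials of these equations define a homomorphism
\[
\Phi:\beta^*T_{\mathcal X}\longrightarrow(y^*T_X)^{\oplus q}\oplus\mathcal L^{\oplus(k-1)},
\]
which is surjective on $B\cap W^\circ$. Let $S'$ be the finite set where it is not surjective. Lemma \ref{L3} gives
\begin{equation}\label{E14}
\begin{split}
\deg K_B+\#S'&\le\Bigl(\sum_ix_i^*K_X-(q-1)y^*K_X+(k-1)\mathcal L\Bigr)\cdot B\\
&\le\bigl(2\kappa qe+(k-1)(\delta D+qr)\bigr)h.
\end{split}
\end{equation}

\emph{Step 3: the degenerate fibres.} Let $S\subset B$ consist of the zeros of the discriminant and the points lying on $T$ or on some $E_i$. The discriminant is a section of $M^\theta$, so there are at most $(\theta+1)qrh$ points of the first two kinds. A point of $E_i$ maps to a point of $Y$ with $x_i\in Z$. There are at most $Ne^{k(q-1)}$ such points of $Y$, because $x_i$ determines $y$, and each other $x_j$ lies in $g^{-1}(y)$. Since $\beta$ is injective outside $S'$, we obtain
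\begin{equation}\label{E15}
\#S\le qNe^{k(q-1)}+\#S'+(\theta+1)qrh.
\end{equation}

\emph{Step 4: the contacts.} For $p\in B$ we have $\nu_p(s,a_i)=\ord_p(E_i|_B)$. If $i\ne j$, then two rows of $\Delta$ are proportional modulo $I_i+I_j$, so $\Delta\in I_i+I_j$. Hence at most one of the numbers $\nu_p(s,a_i)$ exceeds $\ord_p(T|_B)$. By Proposition \ref{P2},
\begin{equation}\label{E16}
\sum_{p\in B}\max_i\nu_p(s,a_i)\ge\sum_iE_i\cdot B-q\,T\cdot B\ge qD^kV-(k+1)q^2rU.
\end{equation}

\emph{Step 5: the height inequality.} On each component of $B$, the forms $P_j(\,\cdot\,;a)$, the maps $a_1,\dots,a_q,s$ and the points of $S$ satisfy the hypotheses of Proposition \ref{P1}. Summing \eqref{E5} over the components, we find
\[
mDh+\sum_{p\in B}\max_i\nu_p(s,a_i)\le\deg K_B+2h+\#S+k\theta qrh.
\]
Insert \eqref{E14}, \eqref{E15} and \eqref{E16}. By \eqref{E4}, the term $(k-1)\delta Dh$ occurs on both sides and cancels. Using $h\le U$ after this cancellation, we arrive at
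\[
qNe^{k(q-1)}\ge qD^kV-\Bigl((k+1)D+2\kappa qe+(k+1)(q+\theta+1)qr+2\Bigr)U.
\]
Now divide by $qD^kV$. Since $U=(2\delta D)^{k-1}V$, $(\delta/2)^k/k!\le q\le\delta^k$ and $\theta\le k^3\delta^k$, this gives \eqref{E13}.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}
\begin{proof}
The map $g$ induces an isomorphism from the fixed point scheme of $f\circ g$ to that of $g\circ f$, with inverse $f$. So we may assume that $d\ge e$. Put
\[
\delta=\lfloor e^{1/(k+2)}\rfloor.
\]
If $\delta\le\max(3,\ell)$, then $e$ is bounded, and \eqref{E2} follows from \eqref{E7} and \eqref{E8}. Otherwise $\delta\ge4$ and
\[
\frac{\ell qr}{e}\le\frac{\ell\delta^{k+1}}{e}\le\frac\ell\delta<1,
\]
so the assumptions of Section \ref{S4} hold. Moreover $d\ge\delta^{k+2}$ and $D\ge\delta^{2k+4}$, so the right side of \eqref{E13} is at least $1-C/\delta$. Together with Lemma \ref{L6}, this yields $N\ge\ell D^k(1-C/\delta)$. By \eqref{E7} and \eqref{E8} we get $\Ex(f\circ g)\le CD^k/\delta$, which is \eqref{E2}.

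The indices of the fixed points which are not simple add up to at most $2\Ex(f\circ g)$. The last assertion of the theorem therefore follows from Lemma \ref{L1}.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}
\begin{proof}
Apply Theorem \ref{T2} to $f^n=f^{\lceil n/2\rceil}\circ f^{\lfloor n/2\rfloor}$. With Lemma \ref{L1}, it shows that $f^n$ has
\[
d^{kn}\bigl(1+O(d^{-\lfloor n/2\rfloor/(k+2)})\bigr)
\]
distinct fixed points. Those whose period is not $n$ have period at most $n/2$. By Lemma \ref{L1} their number is at most $\sum_{j\le n/2}Cd^{kj}\le Cd^{kn/2}$. This proves \eqref{E1}.

An exceptional pair must satisfy $d^{\lfloor n/2\rfloor}\le C^{k+2}$, with $C$ as in \eqref{E1}. Only finitely many pairs with $n,d\ge2$ do so. Finally, an endomorphism of $\PP^k$ always has a fixed point, because its Lefschetz number is positive.
\end{proof}

We close with the two examples announced in the introduction.

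\begin{example}\label{X1}
The map
\[
f(z,w)=\bigl(z^2-z,\ w^2-\tfrac34(z-1)^2\bigr)
\]
extends to an endomorphism of $\PP^2$ of degree two. For $p(z)=z^2-z$ we have $p(p(z))-z=z^3(z-2)$. So every fixed point of $f^2$ lies on one of three invariant lines: $z=0$, $z=2$ and the line at infinity. On each of them $f$ acts as $u\mapsto u^2-\frac34$. A point of period two for this polynomial would be a root of $u^2+u+\frac14$, but the only root, $-\frac12$, is a fixed point. Thus $(2,2)$ is exceptional for $\PP^2$.
\end{example}

\begin{example}\label{X2}
Let $d\ge e\ge2$ and $g_0(z)=z+z^e$. Let $f_0$ be the sum of $z^d$ and the Taylor polynomial of order $d-1$ of the local inverse of $g_0$ at $0$. Then $f_0(g_0(z))=z+O(z^d)$, so $f_0\circ g_0$ has at most $de-d+1$ distinct fixed points in $\CC$. Applying $f_0$ and $g_0$ to each coordinate of $\CC^k$, we obtain endomorphisms $f$ and $g$ of $\PP^k$ with
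\[
\Ex(f\circ g)\ge(de)^k-(de-d+1)^k\ge\frac{(de)^k}{2\min(d,e)}.
\]
\end{example}

\end{document}
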